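\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{General Position Rigidity and Weak Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a minimally rigid graph in $\R^d$ is infinitesimally rigid at every realization in general position if and only if it is $K_{d+2}$-weakly saturated. This is the converse of a theorem of Kalai, and it confirms a conjecture of Dubin and Peled in every dimension. It follows that the pure condition of a minimally rigid graph is a product of brackets exactly when the graph is weakly saturated. The proof decomposes stresses along clique-sums and extends the Lov\'asz--Saks--Schrijver theorem on orthogonal representations to systems of overlapping blocks.
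\end{abstract}

\maketitle

\section{Introduction}

A minimally rigid graph in $\R^d$ is infinitesimally rigid at all realizations outside a hypersurface. In this paper, we determine when the exceptional real realizations occur only for the simplest possible reason, namely that some $d+1$ points lie on a hyperplane.

Consider first the complete graph $K_{d+2}$ with one edge $ij$ removed. If its $d+2$ points are in general position, they satisfy an affine dependency $\alpha$, unique up to scale, and no entry of $\alpha$ is zero. Every stress matrix of $K_{d+2}$ is a multiple of $\alpha\alpha^T$. Since $\alpha_i\alpha_j\ne0$, no stress survives the removal of $ij$, and the framework is infinitesimally rigid. The triangular prism in the plane behaves differently. It is minimally rigid, but it has an infinitesimal flex whenever the lines of the three bars joining its triangles are concurrent, and this can happen with no three points collinear.

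The first example can be iterated. Following Bollob\'as~\cite{Bollobas}, a graph is \emph{$K_{d+2}$-weakly saturated} if its nonedges can be added one at a time so that each completes a new copy of $K_{d+2}$. Kalai~\cite{Kalai} proved that such a graph is infinitesimally rigid at every realization in general position in $\R^d$. The question of a converse was raised by Dubin and Peled~\cite{DP} after discussions with Kalai. They showed that the converse fails for graphs with redundant edges, proved it for minimally rigid graphs in the plane~\cite[Theorem~1.5]{DP}, and conjectured it for minimally rigid graphs in every dimension $d\ge3$.

Our main result proves this conjecture. For a graph $G$ with $n\ge d+1$ vertices and $dn-\binom{d+1}{2}$ edges,
\[
\begin{array}{c}
G\text{ is infinitesimally rigid at every}\\
\text{realization in general position in }\R^d
\end{array}
\quad\Longleftrightarrow\quad
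G\text{ is $K_{d+2}$-weakly saturated}.
\]
This also identifies the graphs whose pure condition, in the sense of White and Whiteley~\cite{WW}, is a product of brackets. The full statement is given in Subsection~\ref{subsec:main}.

Our approach is related to the work of Sekiguchi and Tanigawa~\cite{ST} on matrix completion discriminants. They view a stress as a certificate that a completion fiber is not transverse to a rank stratum, and they localize this certificate along separators without assuming that it is positive semidefinite. At a clique separator they use a Schur complement~\cite[Theorem~4.1]{ST}. At a nonadjacent separating pair whose vectors are linearly independent, they show that each branch carries a stress up to one virtual edge~\cite[Lemma~6.5]{ST}. We apply a similar decomposition repeatedly to separators of size $d$, where general position supplies the linear independence. A stress then becomes a sum of stresses on complete graphs, which we call blocks, and these summands cancel on the virtual edges.

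Dubin and Peled~\cite[Lemma~3.1]{DP} observed that a first separator of size $d$ must exist. The difficulty is to continue. In the plane, a separator contains at most one virtual edge. In dimension $d$ it may contain $\binom d2$ of them, and the pure condition is then a signed sum over the ways of distributing them between the two sides~\cite[Lemma~4.1]{DP}. It is not clear that the hypothesis on $G$ passes to any single term of this sum. We therefore keep all the blocks together and never distribute the virtual edges.

The main tool for this is an extension of the theorem of Lov\'asz, Saks, and Schrijver~\cite{LSS} on orthogonal representations in general position. Their theorem was applied to stresses by Alfakih~\cite{Alfakih} and by Connelly, Gortler, and Theran~\cite{CGT}, and in our setting it is the case of a single block. With several blocks new obstructions appear, and we show that they produce infinitesimal flexes in general position.

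Section~\ref{sec:pre} fixes the notation and states the results. Sections~\ref{sec:blocks}--\ref{sec:proof} contain the proof, which is outlined in Subsection~\ref{subsec:outline}.

\section{Preliminaries and main results}\label{sec:pre}

\subsection{Basic notions}
We fix an integer $d\ge2$ and put $k:=d+1$. The letter $G=(V,E)$ always denotes a simple graph with $n\ge k$ vertices and
\begin{equation}\label{eq:count}
|E|=dn-\binom{d+1}{2}.
\end{equation}
Equivalently, $G$ has $\binom{n-d}{2}$ nonedges. Every minimally rigid graph in $\R^d$ with at least $k$ vertices satisfies~\eqref{eq:count}. The set of neighbors of a vertex $x$ in a graph $H$ is denoted by $N_H(x)$.

All matrices are real. Let $\Sym^V$ be the space of symmetric matrices indexed by $V$, with the trace inner product, and let $\Sym_G$ be the subspace of matrices that vanish on the nonedges of $G$. For $B\subseteq V$, we write $Y[B]$ for the principal submatrix of $Y$ indexed by $B$, and we regard $\R^B$ as a coordinate subspace of $\R^V$.

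A family of vectors in $\R^m$ is in \emph{general position} if any $m$ or fewer of them are linearly independent. A matrix is in general position if its columns are. A realization $p:V\to\R^d$ is in general position if the vectors $(p_i,1)\in\R^k$ are.

\begin{lemma}\label{lem:support}
Let $m\le|B|$, and let $D\subseteq\R^B$ be a subspace in which every nonzero vector has more than $m$ nonzero entries. Then a generic $m\times B$ matrix with rows in $D^\perp$ is in general position.
\end{lemma}
\begin{proof}
For every $m$-subset $P\subseteq B$ we have $D\cap\R^P=0$, so the projection $D^\perp\to\R^P$ is onto. Hence the minor indexed by $P$ does not vanish identically.
\end{proof}

\subsection{Degeneracy and stresses}
For $U\in\R^{k\times V}$, a \emph{$U$-stress} is a matrix $Z\in\Sym_G$ with $UZ=O$. We call $G$ \emph{stress-free in general position} if no $U\in\R^{k\times V}$ in general position has a nonzero stress. In the language of~\cite{ST}, this says that $U^TU$ is a nondegenerate completion for every such $U$.

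\begin{prop}\label{prop:projective}
The graph $G$ is infinitesimally rigid at every realization in general position in $\R^d$ if and only if it is stress-free in general position.
\end{prop}
\begin{proof}
If $U$ has columns $(p_i,1)$, then the $U$-stresses are the stress matrices of the equilibrium stresses of $(G,p)$. By~\eqref{eq:count}, $(G,p)$ is infinitesimally rigid exactly when it has no nonzero equilibrium stress. An arbitrary $U$ in general position can be brought to this form by a change of basis in $\R^k$ followed by a scaling of its columns. These operations preserve general position and change the stresses by an invertible diagonal congruence.
\end{proof}

\subsection{A small example}
Let $d=3$. Take two copies of $K_5$ on $\{1,2,3,4,5\}$ and $\{1,2,3,6,7\}$, and delete the edges $12$ and $13$. The resulting graph $G$ satisfies~\eqref{eq:count} and has no $4$-connected subgraph. Put
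\[
\alpha=(1,1,1,1,1,0,0)^T,\qquad \beta=(-1,1,1,0,0,1,1)^T .
\]
The matrices $\alpha\alpha^T$ and $\beta\beta^T$ are supported on the two copies of $K_5$ and cancel on $12$ and $13$. Thus $Z:=\alpha\alpha^T+\beta\beta^T$ lies in $\Sym_G$. Every nonzero combination of $\alpha$ and $\beta$ has at least five nonzero entries. By Lemma~\ref{lem:support}, $Z$ is a $U$-stress for some $U$ in general position. This degeneracy is caused by the two virtual edges together, and it cannot be seen on either side alone.

\subsection{Main result}\label{subsec:main}
The \emph{pure condition} $P_G$ of~\cite{WW} is a polynomial in $p$ which vanishes exactly when $(G,p)$ is not infinitesimally rigid. A \emph{bracket} is the determinant of $k$ of the vectors $(p_i,1)$.

\begin{thm}\label{thm:main}
Let $d\ge2$, and let $G$ be a graph with $n\ge d+1$ vertices and $dn-\binom{d+1}{2}$ edges. The following are equivalent.
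\begin{enumerate}
\item $G$ is infinitesimally rigid at every realization in general position in $\R^d$.
\item $G$ is $K_{d+2}$-weakly saturated.
\item $P_G$ is a nonzero scalar multiple of a product of brackets.
\end{enumerate}
\end{thm}

The implication $(2)\Rightarrow(1)$ is due to Kalai~\cite{Kalai}, $(2)\Rightarrow(3)$ is~\cite[Theorem~1.4]{DP}, and $(3)\Rightarrow(1)$ is immediate. Our contribution is $(1)\Rightarrow(2)$, which was known for $d=2$. Its proof also gives an algorithm.

\begin{cor}\label{cor:algorithm}
The conditions of Theorem~\ref{thm:main} can be tested in deterministic polynomial time, even when $d$ is part of the input.
\end{cor}

\subsection{Outline of the proof}\label{subsec:outline}
If $n=k$, then $G$ is complete, so we assume $n>k$ from now on. Section~\ref{sec:blocks} introduces a process that splits $V$ into smaller and smaller blocks. If all blocks eventually disappear, then $G$ is weakly saturated. It therefore suffices to show that the process cannot get stuck when $G$ is stress-free in general position.

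Section~\ref{sec:bicliques} derives from this hypothesis two combinatorial restrictions on the virtual edges. Section~\ref{sec:OR} shows that a system of blocks which obeys these restrictions and cannot be split has an orthogonal representation. Section~\ref{sec:proof} uses a degree argument to obtain from this representation a stress in general position, which is a contradiction.

\section{Clique-sums and block systems}\label{sec:blocks}

\subsection{Splitting blocks}
A \emph{block} is a set $B\subseteq V$ with more than $k$ vertices, and its \emph{rank} is $r_B:=|B|-k$. Given a family $\cB$ of blocks, a nonedge of $G$ contained in some member of $\cB$ is called a \emph{virtual edge}. Let $F=F(\cB)$ be the set of virtual edges, which we also regard as a graph on $V$. A \emph{biclique} of $F$ is a pair $(A,A')$ of disjoint nonempty sets such that $xy\in F$ for all $x\in A$ and $y\in A'$. A set \emph{crosses} $(A,A')$ if it meets both $A$ and $A'$.

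\begin{defn}
A \emph{split} of $B\in\cB$ is a biclique $(A,A')$ of $F$ such that
\[
A\cup A'\subseteq B,\qquad |A|+|A'|=r_B+1,
\]
and no other member of $\cB$ crosses $(A,A')$. Its \emph{separator} is the set $B\setminus(A\cup A')$, which has $k-1$ vertices. To \emph{perform} the split is to replace $B$ by $B\setminus A$ and $B\setminus A'$, discarding either set if it has only $k$ vertices. A \emph{block system} is a family obtained from $\{V\}$ by performing a sequence of splits.
\end{defn}

For a nonempty subfamily $\cJ\subseteq\cB$, put
\[
V_\cJ:=\bigcup_{B\in\cJ}B,\qquad r_\cJ:=\sum_{B\in\cJ}r_B,\qquad s(\cJ):=|V_\cJ|-k-r_\cJ .
\]
The last inequality in the next lemma is the analogue for blocks of~\cite[Claim~3.9]{DP}.

\begin{lemma}\label{lem:system}
Let $\cB$ be a block system.
\begin{enumerate}
\item[(i)] No member of $\cB$ crosses a split performed in its construction.
\item[(ii)] $|F|\le\sum_{B\in\cB}\binom{r_B+1}{2}$.
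\item[(iii)] If $\cJ\subseteq\cB$ and $|\cJ|\ge2$, then there are a performed split $(R,R')$ with separator $S$ and a partition $\cJ=\cJ_1\sqcup\cJ_2$ into nonempty families such that $V_{\cJ_1}\subseteq S\cup R$ and $V_{\cJ_2}\subseteq S\cup R'$. Moreover,
\begin{equation}\label{eq:surplus}
s(\cJ)=s(\cJ_1)+s(\cJ_2)+k-|V_{\cJ_1}\cap V_{\cJ_2}| .
\end{equation}
\item[(iv)] $s(\cJ)\ge|\cJ|-1$ for every nonempty $\cJ\subseteq\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
No block crosses a split immediately after it is performed, and later blocks are subsets of earlier ones. This gives~(i).

Equality holds in~(ii) for $\{V\}$ by~\eqref{eq:count}. A split with $|A|=a$ and $|A'|=a'$ decreases the right-hand side by
\begin{equation}\label{eq:drop}
\binom{a+a'}{2}-\binom a2-\binom{a'}{2}=aa',
\end{equation}
and it decreases $|F|$ by at least $aa'$.

The blocks arising in the construction form a rooted tree. For~(iii), take the split of the last common ancestor of the members of $\cJ$. Equation~\eqref{eq:surplus} follows from the definition of $s$. Since $V_{\cJ_1}\cap V_{\cJ_2}\subseteq S$ and $s(\{B\})=0$, induction gives~(iv).
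\end{proof}

\begin{lemma}\label{lem:empty}
If the empty family is a block system, then $G$ is $K_{d+2}$-weakly saturated.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:system}(i), the performed splits have pairwise disjoint edge sets. By~\eqref{eq:drop}, the sizes of these sets add up to $\binom{n-d}{2}$, so they partition the nonedges of $G$. We add them to $G$ in reverse order.

Suppose that we have reached the split $(A,A')$ of a block $B$, with separator $S$. A nonedge inside $S\cup A$ or $S\cup A'$ does not belong to this split. It does not belong to an earlier split either, because $B$ crosses none of these. Hence it has already been added, and $S\cup A$ and $S\cup A'$ are now cliques. Each pair $xy$ with $x\in A$ and $y\in A'$ therefore completes a copy of $K_{d+2}$ on $S\cup\{x,y\}$.
\end{proof}

\subsection{Clique-sum formula}
Let $\cB$ be a block system. A \emph{configuration} is a tuple $\Lambda=(\Lambda_B)_{B\in\cB}$ of matrices $\Lambda_B\in\R^{r_B\times V}$ whose columns $\lambda^B_x$ vanish for $x\notin B$. We call $\Lambda$ \emph{uniform} if $(\lambda^B_x)_{x\in B}$ is in general position for every $B$. We call it \emph{admissible} if
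\[
\sum_{B\in\cB}\Lambda_B^T\eta_B\quad\text{has more than $k$ nonzero entries}
\]
whenever the vectors $\eta_B\in\R^{r_B}$ are not all zero. Uniformity is this condition restricted to tuples with exactly one nonzero $\eta_B$.

We identify $\R^F$ with the space of symmetric matrices supported on $F$, and define
\[
\Phi_\Lambda:\bigoplus_{B\in\cB}\Sym^{r_B}\longrightarrow\R^F,\qquad
(Q_B)_B\longmapsto\Bigl(\sum_{B\in\cB}\Lambda_B^TQ_B\Lambda_B\Bigr)\Big|_F .
\]

\begin{thm}[Clique-sum formula]\label{thm:CS}
Let $\cB$ be a block system. Then $G$ is stress-free in general position if and only if $\Phi_\Lambda$ is injective for every admissible configuration $\Lambda$.
\end{thm}
\begin{proof}
Let $\Lambda$ be admissible, let $(Q_B)_B$ be a nonzero element of $\ker\Phi_\Lambda$, and put $Z:=\sum_B\Lambda_B^TQ_B\Lambda_B$. The rows of all the $\Lambda_B$ together are linearly independent, so $Z\ne O$. A nonedge outside $F$ lies in no block, so $Z\in\Sym_G$. Every nonzero vector in the column space of $Z$ has more than $k$ nonzero entries. By Lemma~\ref{lem:support}, $UZ=O$ for some $U$ in general position.

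For the converse we use the Schur complement argument from the proof of~\cite[Theorem~4.1]{ST}. Let $U$ be in general position and let $Z\ne O$ be a $U$-stress. We show by induction along the splits that $Z=\sum_BZ^B$, where $Z^B$ is symmetric, supported on $B\times B$, and satisfies $UZ^B=O$.

Let $(A,A')$ be a split of $B$ with separator $S$. No other block crosses it, so $Z^B_{AA'}=Z_{AA'}=O$. Hence $U_AZ^B_{AA}+U_SZ^B_{SA}=O$. As $U_S$ has a left inverse, $Z^B_{SA}=LZ^B_{AA}$ for some matrix $L$. The matrix
\[
Z':=\begin{pmatrix}I\\L\end{pmatrix}Z^B_{AA}\begin{pmatrix}I&L^T\end{pmatrix},
\]
indexed by $A\cup S$ and extended by zero, satisfies $UZ'=O$, and $Z^B-Z'$ is supported on $S\cup A'$. A summand supported on only $k$ vertices vanishes by general position. This completes the induction.

Let the rows of $\Lambda_B$ be a basis of $\ker U\cap\R^B$. Then $Z^B=\Lambda_B^TQ_B\Lambda_B$ for some $Q_B$, so $\Phi_\Lambda$ is not injective. No nonzero vector of $\ker U$ is supported on $k$ or fewer vertices. By Lemma~\ref{lem:system}(iii) and induction, the sum of the spaces $\ker U\cap\R^B$ is therefore direct, and $\Lambda$ is admissible.
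\end{proof}

\subsection{Existence of admissible configurations}
We will need admissible configurations with prescribed dependencies. Given subspaces $D_B\subseteq\R^B$, a nonempty family $\cJ\subseteq\cB$, and a set $P\subseteq V$, put
\[
\cF(\cJ,P):=\{f\in\R^{V_\cJ}: f=0\text{ on }P,\ \ f|_B\in D_B\text{ for all }B\in\cJ\}.
\]

\begin{lemma}\label{lem:admissible}
Let $\cB$ be a block system.
\begin{enumerate}
\item[(i)] Suppose that every nonzero vector of each $D_B$ has more than $r_B$ nonzero entries, and that
\begin{equation}\label{eq:hall}
\dim\cF(\cJ,P)\le|V_\cJ\setminus P|-r_\cJ
\qquad\text{whenever }|\cJ|\ge2\text{ and }|P|=k .
\end{equation}
Then there is an admissible configuration with $\Lambda_BD_B=0$ for all $B$.
\item[(ii)] Admissible configurations are dense in the space of all configurations. Those that are uniform but not admissible form a semialgebraic set of codimension at least two.
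\end{enumerate}
\end{lemma}
Note that the right-hand side of~\eqref{eq:hall} is at least $s(\cJ)$.
\begin{proof}
Let $\cL$ be the vector space of configurations with $\Lambda_BD_B=0$ for all $B$. A generic member of $\cL$ is uniform by Lemma~\ref{lem:support}. Let $\Sigma(\cJ,P)$ be the set of $\Lambda\in\cL$ for which there are nonzero vectors $\eta_B$, $B\in\cJ$, such that $\sum_{B\in\cJ}\Lambda_B^T\eta_B$ is supported on $P$. A uniform member of $\cL$ which is not admissible lies in some $\Sigma(\cJ,P)$ with $|\cJ|\ge2$ and $|P|=k$.

Fix the vectors $\eta_B$. As $\Lambda$ ranges over $\cL$, the vectors $\Lambda_B^T\eta_B$ range independently over the orthogonal complements of $D_B$ in $\R^B$. The restrictions of their sums to $V_\cJ\setminus P$ form a space whose orthogonal complement is $\cF(\cJ,P)$. Thus the support condition imposes $|V_\cJ\setminus P|-\dim\cF(\cJ,P)$ independent linear equations on $\Lambda$. Up to a common scalar, the vectors $\eta_B$ depend on $r_\cJ-1$ parameters. Consequently,
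\[
\operatorname{codim}_{\cL}\Sigma(\cJ,P)\ge|V_\cJ\setminus P|-\dim\cF(\cJ,P)-r_\cJ+1 .
\]
This proves~(i). If all $D_B$ are zero, the bound is at least $s(\cJ)+1\ge2$, which proves~(ii).
\end{proof}

\begin{cor}\label{cor:square}
Suppose that $G$ is stress-free in general position, and let $\cB$ be a block system. Then $|F|=\sum_B\binom{r_B+1}{2}$. For every admissible $\Lambda$, the map $\Phi_\Lambda$ is bijective, and no nonzero $Y\in\R^F$ satisfies
\begin{equation}\label{eq:flex}
\Lambda_BY\Lambda_B^T=O\qquad\text{for all }B\in\cB .
\end{equation}
\end{cor}
\begin{proof}
Admissible configurations exist, and $\Phi_\Lambda$ is injective for each of them by Theorem~\ref{thm:CS}. Lemma~\ref{lem:system}(ii) then gives the equality and bijectivity. Equation~\eqref{eq:flex} says that $Y$ is orthogonal to the image of $\Phi_\Lambda$.
\end{proof}

\section{Bicliques of virtual edges}\label{sec:bicliques}

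In this section, $G$ is stress-free in general position and $\cB$ is a block system. We restrict the bicliques of $F$ by constructing solutions of~\eqref{eq:flex}. We begin with stars.

\begin{lemma}\label{lem:star}
For every vertex $x$ and every nonempty set $A\subseteq N_F(x)$, there is a block $B\in\cB$ containing $x$ with $1\le|B\cap A|\le r_B$.
\end{lemma}
\begin{proof}
Call a block \emph{active} if it contains $x$ and meets $A$, and suppose that every active block $B$ satisfies $|B\cap A|>r_B$. Let $z$ be the indicator vector of $A$, and put $Y:=e_xz^T+ze_x^T\in\R^F$. Let $D_B$ be spanned by $z|_B$ if $B$ is active, and let $D_B:=0$ otherwise. Every configuration with $\Lambda_BD_B=0$ for all $B$ satisfies~\eqref{eq:flex}. By Lemma~\ref{lem:admissible}(i) and Corollary~\ref{cor:square}, we obtain a contradiction once~\eqref{eq:hall} is verified.

A member of $\cF(\cJ,P)$ is determined by one scalar for each active block in $\cJ$. If $\dim\cF(\cJ,P)\le|\cJ|-1$, then~\eqref{eq:hall} follows from Lemma~\ref{lem:system}(iv). Otherwise all blocks in $\cJ$ are active and the scalars are arbitrary. The sets $B\cap A$, $B\in\cJ$, are then pairwise disjoint and disjoint from $P$. Hence $|V_\cJ\setminus P|\ge r_\cJ+|\cJ|$, and~\eqref{eq:hall} holds again.
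\end{proof}

For a single block, the matrix $Y$ in the next proof describes the familiar rotation about a separator of size at most $d-1$. The point is that such rotations can be carried out in all blocks at once while the whole framework stays in general position.

\begin{lemma}\label{lem:biclique}
Let $(A,A')$ be a biclique of $F$ such that $W:=A\cup A'$ is contained in a block of $\cB$. Then some block $B\in\cB$ crossing $(A,A')$ satisfies $|B\cap W|\le r_B+1$.
\end{lemma}
\begin{proof}
Call a block \emph{active} if it crosses $(A,A')$, and suppose that every active block $B$ satisfies $|B\cap W|\ge r_B+2$. Choose pairwise linearly independent vectors $v_x\in\R^2$ for $x\in W$. Define $Y\in\R^F$ by
\[
Y_{xy}=Y_{yx}:=\det(v_x,v_y)\qquad(x\in A,\ y\in A'),
\]
with all other entries zero. Choose distinct nonzero numbers $t_B$ for the active blocks. For an active block $B$ and $x\in B$, put
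\[
v^B_x:=\begin{cases}v_x,&x\in A,\\ t_Bv_x,&x\in A',\\ 0,&x\notin W,\end{cases}
\qquad
D_B:=\{(\phi(v^B_x))_{x\in B}:\phi\in(\R^2)^*\}.
\]
Put $D_B:=0$ for the other blocks. A nonzero vector in $D_B$ vanishes at no more than one vertex of $B\cap W$, so it has more than $r_B$ nonzero entries.

If $B$ is not active, then $Y[B]=O$. If $B$ is active and $\gamma\in\R^B$ is orthogonal to $D_B$, then $\sum_{x\in A}\gamma_xv_x=-t_B\sum_{y\in A'}\gamma_yv_y$, and hence
\[
\gamma^TY\gamma=2\det\Bigl(\sum_{x\in A}\gamma_xv_x,\ \sum_{y\in A'}\gamma_yv_y\Bigr)=0 .
\]
Thus every configuration with $\Lambda_BD_B=0$ for all $B$ satisfies~\eqref{eq:flex}. As before, it remains to verify~\eqref{eq:hall}. Writing $f(\cJ):=\dim\cF(\cJ,\varnothing)$, it suffices to prove the following.

\begin{claim}
If $|\cJ|\ge2$, then $f(\cJ)\le s(\cJ)$.
\end{claim}
\begin{proof}
Take $\cJ=\cJ_1\sqcup\cJ_2$, $(R,R')$, and $S$ as in Lemma~\ref{lem:system}(iii). Since $W$ lies in a block, it does not cross $(R,R')$. After exchanging the two sides if necessary, we have $W\cap V_{\cJ_2}\subseteq S$. Put
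\[
q:=|(W\cap V_{\cJ_2})\setminus V_{\cJ_1}| .
\]
Then $|V_{\cJ_1}\cap V_{\cJ_2}|\le k-1-q$. Moreover, every member of $\cF(\cJ,\varnothing)$ vanishes outside $W$. Using~\eqref{eq:surplus} and Lemma~\ref{lem:system}(iv), we obtain
\begin{equation}\label{eq:recursion}
s(\cJ)\ge s(\cJ_1)+|\cJ_2|+q,\qquad f(\cJ)\le f(\cJ_1)+q .
\end{equation}
For a single block we have $f\le2$ and $s=0$. By induction, $f(\cJ)-s(\cJ)\le3-|\cJ|$, which settles the case $|\cJ|\ge3$.

Now let $\cJ_1=\{B_1\}$ and $\cJ_2=\{B_2\}$, so that $s(\cJ)\ge1+q$. If $B_1$ is not active, then $f(\cJ)\le q$ by~\eqref{eq:recursion}.

Suppose that $B_1$ is active and $B_2$ is not. If $B_1\cap B_2$ meets $W$, then $f(\cJ)\le1$. Otherwise $|B_1\cap B_2|\le|B_1\setminus W|\le k-2$, and $s(\cJ)\ge2\ge f(\cJ)$.

Finally, suppose that both blocks are active. A member of $\cF(\cJ,\varnothing)$ is given by two functionals $\phi_1,\phi_2$ on $\R^2$, subject to one equation for each vertex of $B_1\cap B_2\cap W$. There are $|B_2\cap W|-q\ge3-q$ such vertices, and any two of the equations are independent. If $q\ge1$, this gives $f(\cJ)\le1+q$. If $q=0$, we can choose three such vertices, two on one side of $(A,A')$ and one on the other. Their equations are independent because $t_{B_1}\ne t_{B_2}$, and so $f(\cJ)\le1$.
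\end{proof}

Lemma~\ref{lem:admissible}(i) now gives an admissible configuration satisfying~\eqref{eq:flex}. Since $Y\ne O$, this contradicts Corollary~\ref{cor:square}.
\end{proof}

\section{Orthogonal representations of block systems}\label{sec:OR}

Let $\cB$ be a block system. For $x\in V$, consider the coordinate subspace
\[
E_x:=\bigoplus_{B\ni x}\R^{r_B}\ \subseteq\ \bigoplus_{B\in\cB}\R^{r_B},
\]
and let $\pi_x$ be the orthogonal projection onto $E_x$. Let $H$ be a subgraph of $F$ with vertex set $W$. An \emph{orthogonal representation} of $H$ assigns to each $x\in W$ a vector $\lambda_x=(\lambda^B_x)_B\in E_x$ so that $\lambda_x\perp\lambda_y$ for every edge $xy$ of $H$. It is \emph{uniform} if $(\lambda^B_x)_{x\in B\cap W}$ is in general position for every $B$. A uniform orthogonal representation of $F$ is the same as a uniform configuration $\Lambda$ with $\Phi_\Lambda(I,\dots,I)=0$.

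\begin{thm}\label{thm:LSS}
Suppose that $\cB$ satisfies the conclusions of Lemmas~\ref{lem:star} and~\ref{lem:biclique}, and that no block of $\cB$ has a split. Then $F$ has a uniform orthogonal representation.
\end{thm}

For $\cB=\{V\}$, the absence of a split means that $G$ is $k$-connected, and it implies the other two hypotheses. In that case Theorem~\ref{thm:LSS} is the existence theorem of~\cite{LSS}. The sequential construction of representations and the exchange of two vertices used below are also taken from~\cite{LSS}. We assume the hypotheses of the theorem throughout this section.

\subsection{Sequential construction}

\begin{lemma}\label{lem:independent}
Let $N\subseteq N_F(x)$, and let $\lambda_y\in E_y$ for $y\in N$. If $(\lambda^B_y)_{y\in B\cap N}$ is in general position for every block $B\ni x$, then the vectors $\pi_x\lambda_y$, $y\in N$, are linearly independent.
\end{lemma}
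\begin{proof}
Let $A$ be the support of a nontrivial dependency, and take $B$ as in Lemma~\ref{lem:star}. Projecting to $\R^{r_B}$ gives a nontrivial dependency among at most $r_B$ of the vectors $\lambda_y^B$ with $y\in B\cap N$, which is impossible.
\end{proof}

For a set $I\subseteq W$ containing no edge of $H$, let $\cO(H,I)$ be the set of orthogonal representations of $H$ whose restriction to $W\setminus I$ is uniform. We give it the Euclidean topology.

\begin{lemma}\label{lem:irreducible}
A polynomial that does not vanish identically on $\cO(H,I)$ is nonzero on a dense open subset of $\cO(H,I)$.
\end{lemma}
\begin{proof}
Order $W$ so that $I$ comes last. Given $\xi\in\prod_{x\in W}E_x$, define the vectors $\lambda_x$ in this order: $\lambda_x$ is the orthogonal projection of $\xi_x$ onto the subspace of $E_x$ orthogonal to $\lambda_y$ for all earlier neighbors $y$ of $x$. These neighbors lie in $W\setminus I$. As long as the earlier vectors indexed by $W\setminus I$ are uniform, Lemma~\ref{lem:independent} shows that $\lambda_x$ is given by a fixed rational formula with nonzero denominator.

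Hence the set of $\xi$ for which $\lambda$ is uniform on $W\setminus I$ is Zariski open, and $\xi\mapsto\lambda$ is a continuous rational map on it. Its image is $\cO(H,I)$, because it fixes every point of $\cO(H,I)$. The given polynomial pulls back to a nonzero rational function, which is nonzero on a dense set.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LSS}}
Suppose that the theorem fails. Let $H$ be an inclusion-minimal subgraph of $F$ with no uniform orthogonal representation, and let $W$ be its vertex set. Then $W\ne\varnothing$. Moreover, $H$ has no isolated vertex, since an isolated vertex can be given a generic vector.

For $x\in W$, the set $\cO(H,\{x\})$ is nonempty: take a uniform orthogonal representation of $H-x$ and put $\lambda_x=0$. None of its members is uniform. Applying Lemma~\ref{lem:irreducible} to Gram determinants, we find a block $B$ and a set $T\subseteq B\cap W$ with $|T|\le r_B$ such that $(\lambda^B_y)_{y\in T}$ is linearly dependent for every $\lambda\in\cO(H,\{x\})$. We call such a pair $(B,T)$ an \emph{obstruction at $x$}. Necessarily $x\in T$.

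\begin{claim}\label{claim:unique}
Let $(B,T)$ be an obstruction at $x$. Then $B$ is the only block $B'\in\cB$ containing $x$ with $1\le|B'\cap N_H(x)|\le r_{B'}$.
\end{claim}
\begin{proof}
Such a block $B'$ exists by Lemma~\ref{lem:star}. Suppose that $B'\ne B$, and fix $y\in B'\cap N_H(x)$. By minimality, $H-xy$ has a uniform orthogonal representation $\lambda$. Choose $\zeta\in\R^{r_B}\subseteq E_x$ orthogonal to $\lambda_w^B$ for all $w\in T\setminus\{x\}$, but not to $\lambda^B_x$.

Let $\xi\in E_x$ be orthogonal to $\lambda_w$ for all $w\in N_H(x)$. Replacing $\lambda_x$ by $\xi$ gives a member of $\cO(H,\{x\})$. Hence $\xi^B$ is spanned by the vectors $\lambda^B_w$ with $w\in T\setminus\{x\}$, and $\xi\perp\zeta$. Since this holds for every such $\xi$, we can write
\[
\zeta=\sum_{w\in N_H(x)}z_w\,\pi_x\lambda_w .
\]
Projecting to $\R^{r_{B'}}$ shows that $z_y=0$. But $\lambda_x$ is orthogonal to all the other terms, so $\lambda_x\perp\zeta$, contrary to the choice of $\zeta$.
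\end{proof}

Thus all obstructions at $x$ have the same block, which we denote by $B(x)$.

\begin{claim}\label{claim:contains}
There is a block $B_0\supseteq W$ such that $B(x)=B_0$ for every $x\in W$.
\end{claim}
\begin{proof}
Suppose that $y\in W\setminus B(x)$. By Lemma~\ref{lem:irreducible} and Claim~\ref{claim:unique}, some $\lambda\in\cO(H,\{x\})$ is in general position in every block other than $B(x)$. In particular, the vectors $\pi_y\lambda_w$, $w\in N_H(y)$, are linearly independent by Lemma~\ref{lem:independent}.

By minimality and Lemma~\ref{lem:irreducible}, the uniform representations are dense in $\cO(H-y,\{x\})$. Choose one, say $\mu$, close to the restriction of $\lambda$. The linear independence above allows us to extend $\mu$ to an orthogonal representation of $H$ with $\mu_y$ close to $\lambda_y$. This extension is in general position in every block other than $B(x)$ by continuity, and in $B(x)$ because $y\notin B(x)$. This contradicts the choice of $H$. Hence $W\subseteq B(x)$.

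If $B(x)\ne B(y)$, then Claim~\ref{claim:unique} gives
\[
r_{B(y)}<\deg_Hx\le r_{B(x)}<\deg_Hy\le r_{B(y)},
\]
which is impossible.
\end{proof}

Put $r:=r_{B_0}$.

\begin{claim}\label{claim:size}
$|W|=r+1$.
\end{claim}
\begin{proof}
Let $(B_0,T)$ be an obstruction at a vertex $x$. Suppose that $|W|\le r$. Extend a uniform orthogonal representation of $H-x$ by a nonzero vector $\lambda_x\in\R^{r_{B_0}}$ orthogonal to all the other vectors. Then $(\lambda^{B_0}_y)_{y\in W}$ is linearly independent, contradicting the obstruction. Hence $|W|\ge r+1>|T|$.

Let $y\in W\setminus\{x\}$ be nonadjacent to $x$ in $H$. The set $\cO(H,\{x\})$ is a nonempty open subset of $\cO(H,\{x,y\})$. By Lemma~\ref{lem:irreducible}, the Gram determinant of $(\lambda^{B_0}_w)_{w\in T}$ vanishes on all of $\cO(H,\{x,y\})$. Thus $(B_0,T)$ is also an obstruction at $y$, and $y\in T$. Repeating this argument, we see that $T$ contains the vertex set $A$ of the component of $x$ in the complement of $H$. Consequently $(A,W\setminus A)$ is a biclique of $H$.

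A block $B\ne B_0$ crossing this biclique contains an edge $yw$ of $H$. By Claim~\ref{claim:unique}, it contains more than $r_B$ neighbors of $y$, so $|B\cap W|\ge r_B+2$. The block provided by Lemma~\ref{lem:biclique} is therefore $B_0$, and $|W|\le r+1$.
\end{proof}

Let $\Gamma$ be the graph on $W$ in which two vertices are adjacent if they are nonadjacent in $H$ or lie together in a block other than $B_0$. If $\Gamma$ were disconnected, a component and its complement would form a split of $B_0$, by Claim~\ref{claim:size}. Hence $\Gamma$ is connected.

For each $B\ne B_0$, choose vectors $(\lambda_x^B)_{x\in B\cap W}$ in general position with positive coordinates. For distinct $x,y\in W$, put
\[
\omega_{xy}:=\begin{cases}
\sum_{B\ne B_0}\langle\lambda^B_x,\lambda^B_y\rangle,&xy\text{ is an edge of }H,\\
1,&\text{otherwise}.
\end{cases}
\]
These weights are positive on the edges of $\Gamma$ and zero elsewhere. Their Laplacian matrix is therefore positive semidefinite of rank $r$, and its kernel is spanned by the all-ones vector. Write it as the Gram matrix of vectors $\lambda^{B_0}_x\in\R^r$, $x\in W$. Any $r$ of these vectors are linearly independent, and $\langle\lambda_x^{B_0},\lambda_y^{B_0}\rangle=-\omega_{xy}$. We have constructed a uniform orthogonal representation of $H$, a contradiction.\qed

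\section{Proof of the main theorem}\label{sec:proof}

The representation given by Theorem~\ref{thm:LSS} is uniform, but we have not shown it to be admissible. We close this gap by a degree argument on the rank strata of the blocks. Degree theory was applied to edge-length maps in a related way by Hendrickson~\cite{Hendrickson} and by Gortler, Healy, and Thurston~\cite{GHT}.

\begin{prop}\label{prop:degree}
Suppose that $G$ is stress-free in general position, and let $\cB$ be a nonempty block system. Then $F$ has no uniform orthogonal representation.
\end{prop}
\begin{proof}
By Corollary~\ref{cor:square}, the polynomial $\Delta(\Lambda):=\det\Phi_\Lambda$, taken in fixed bases, is defined and is nonzero at every admissible configuration. Removing a closed semialgebraic set of codimension at least two does not disconnect a ball. Lemma~\ref{lem:admissible}(ii) therefore shows that $\Delta$ does not change sign in a small neighborhood of any uniform configuration.

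Suppose that $\Lambda^0$ is a uniform orthogonal representation. For each block, order its vertices and ignore the zero columns outside it. For $C_B\in\R^{k\times r_B}$ and a positive definite matrix $M_B\in\Sym^k$, put
\[
\Lambda_B(C):=\begin{pmatrix}-C_B^T&I\end{pmatrix},\qquad
X_B:=\begin{pmatrix}I\\C_B^T\end{pmatrix}M_B\begin{pmatrix}I&C_B\end{pmatrix}.
\]
The matrix $X_B$ is positive semidefinite of rank $k$, and its kernel is the row space of $\Lambda_B(C)$. Since $\Lambda^0$ is uniform, there is a tuple $C^0$ such that $\Lambda_B(C^0)$ and $\Lambda^0_B$ have the same row space for all $B$. Consider the polynomial map
\[
\Psi(M,C,Y):=\bigl(X_B+Y[B]\bigr)_{B\in\cB}\in\bigoplus_{B\in\cB}\Sym^B,
\qquad Y\in\R^F,
\]
near the point $\theta^0$ given by $M_B=I$, $C=C^0$, and $Y=O$. Its source and target have the same dimension by Corollary~\ref{cor:square}.

\begin{claim}\label{claim:jacobian}
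The Jacobian determinant of $\Psi$ is not identically zero and does not change sign near $\theta^0$.
\end{claim}
\begin{proof}
Compose the differential of $\Psi$ with the congruences by the unipotent matrices
$\left(\begin{smallmatrix}I&-C_B\\O&I\end{smallmatrix}\right)$,
which have determinant one. The $B$-component of the image of $(\dot M,\dot C,\dot Y)$ becomes
\[
\begin{pmatrix}\dot M_B&M_B\dot C_B\\ \dot C_B^TM_B&O\end{pmatrix}
+\begin{pmatrix}*&*\\ *&\Lambda_B(C)\dot Y[B]\Lambda_B(C)^T\end{pmatrix},
\]
where the starred entries do not involve $\dot M$ or $\dot C$. The lower right entries form the adjoint of $\Phi_{\Lambda(C)}$. Hence the Jacobian determinant is a nonzero constant multiple of
\[
\Delta(\Lambda(C))\prod_{B\in\cB}(\det M_B)^{r_B}.
\]
It does not change sign near $\theta^0$ because $\Lambda(C^0)$ is uniform. It is not identically zero because row operations within blocks bring any admissible configuration to the form $\Lambda(C)$.
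\end{proof}

Put $Z_B:=(\Lambda_B^0)^T\Lambda^0_B$, and let $\ell$ be the nonzero linear functional on $\bigoplus_B\Sym^B$ given by the inner product with $(Z_B)_B$. The sum of the matrices $Z_B$ vanishes on $F$, so
\begin{equation}\label{eq:halfspace}
\ell(\Psi(M,C,Y))=\sum_{B\in\cB}\langle Z_B,X_B\rangle\ge0,
\qquad \ell(\Psi(\theta^0))=0 .
\end{equation}

\begin{claim}\label{claim:isolated}
If $\Psi(M,C,Y)=\Psi(\theta^0)$, then $(M,C,Y)=\theta^0$.
\end{claim}
\begin{proof}
By~\eqref{eq:halfspace} and positive semidefiniteness, $X_BZ_B=O$ at both points. Hence $Y[B]Z_B=O$ for every $B$. Equivalently,
\[
\sum_{y\in N_F(x)}Y_{xy}\,\pi_x\lambda^0_y=0\qquad\text{for every }x\in V .
\]
Lemma~\ref{lem:independent}, whose proof uses only Lemma~\ref{lem:star}, gives $Y=O$. The matrices $X_B$ at the two points then agree, and they determine $M$ and $C$.
\end{proof}

Let $\Omega$ be a small closed ball centered at $\theta^0$. By Claim~\ref{claim:isolated}, the Brouwer degree of $\Psi|_\Omega$ is defined and constant on a neighborhood of $\Psi(\theta^0)$. This neighborhood contains points with $\ell<0$, which have no preimage by~\eqref{eq:halfspace}. The degree is therefore zero.

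On the other hand, the Jacobian determinant is nonzero at points arbitrarily close to $\theta^0$. By the inverse function theorem and Sard's theorem, the same neighborhood contains a regular value that has a preimage in $\Omega$. All its preimages in $\Omega$ count with the same sign by Claim~\ref{claim:jacobian}. The degree is therefore nonzero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As explained in Subsection~\ref{subsec:main}, it remains to prove $(1)\Rightarrow(2)$. By Proposition~\ref{prop:projective}, $G$ is stress-free in general position. Starting from $\{V\}$, perform splits for as long as possible. Each split decreases the sum of the ranks by one, so the process stops at some block system $\cB$.

Lemmas~\ref{lem:star} and~\ref{lem:biclique} apply to $\cB$, and hence $F(\cB)$ has a uniform orthogonal representation by Theorem~\ref{thm:LSS}. Proposition~\ref{prop:degree} forces $\cB$ to be empty. By Lemma~\ref{lem:empty}, $G$ is $K_{d+2}$-weakly saturated.
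\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
By the preceding proof and Lemma~\ref{lem:empty}, the conditions of Theorem~\ref{thm:main} hold if and only if an arbitrary maximal sequence of splits ends with the empty family. There are fewer than $n$ splits, and fewer than $n$ blocks at each stage.

To find a split of $B$, form the graph on $B$ consisting of the edges of $G[B]$ and all pairs contained in another block. A split exists exactly when some set of $d$ vertices disconnects this graph. Since $|B|\ge d+2$, any smaller disconnecting set can be enlarged to one of size $d$. Thus a vertex-connectivity computation finds a split or shows that there is none.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alfakih}
A.~Y.~Alfakih,
``Graph connectivity and universal rigidity of bar frameworks,''
\textit{Discrete Applied Mathematics} \textbf{217} (2017), 707--710.

\bibitem{Bollobas}
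B.~Bollob\'as,
``Weakly $k$-saturated graphs,''
in \textit{Beitr\"age zur Graphentheorie}, Teubner, Leipzig, 1968, 25--31.

\bibitem{CGT}
R.~Connelly, S.~J.~Gortler and L.~Theran,
``Generically globally rigid graphs have generic universally rigid frameworks,''
\textit{Combinatorica} \textbf{40} (2020), 1--37.

\bibitem{DP}
O.~Dubin and Y.~Peled,
``On the structure of minimally $K_r$-weakly saturated graphs,''
arXiv:2612.01128, 2026.

\bibitem{GHT}
S.~J.~Gortler, A.~D.~Healy and D.~P.~Thurston,
``Characterizing generic global rigidity,''
\textit{American Journal of Mathematics} \textbf{132} (2010), 897--939.

\bibitem{Hendrickson}
B.~Hendrickson,
``Conditions for unique graph realizations,''
\textit{SIAM Journal on Computing} \textbf{21} (1992), 65--84.

\bibitem{Kalai}
G.~Kalai,
``Weakly saturated graphs are rigid,''
in \textit{Convexity and Graph Theory}, Annals of Discrete Mathematics \textbf{20}, North-Holland, 1984, 189--190.

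\bibitem{LSS}
L.~Lov\'asz, M.~Saks and A.~Schrijver,
``Orthogonal representations and connectivity of graphs,''
\textit{Linear Algebra and its Applications} \textbf{114/115} (1989), 439--454;
correction, \textbf{313} (2000), 101--105.

\bibitem{ST}
Y.~Sekiguchi and S.~Tanigawa,
``Matrix completion discriminants,''
arXiv preprint, October 2026.

\bibitem{WW}
N.~L.~White and W.~Whiteley,
``The algebraic geometry of stresses in frameworks,''
\textit{SIAM Journal on Algebraic and Discrete Methods} \textbf{4} (1983), 481--511.

\end{thebibliography}
\end{document}
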